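\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sm}{\smallsetminus}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\es}{\emptyset}
\newcommand{\sub}{\subseteq}
\newcommand{\hyp}{\mathbb H^2}
\newcommand{\AF}{\mathcal A}
\newcommand{\BF}{\mathcal B}
\newcommand{\CF}{\mathcal C}
\newcommand{\EF}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HF}{\mathcal H}
\newcommand{\MF}{\mathcal M}
\newcommand{\NF}{\mathcal N}
\newcommand{\RF}{\mathcal R}
\newcommand{\VF}{\mathcal V}
\def\td{tree-decom\-po\-si\-tion}

\begin{document}

\title{Splitting transitive graphs along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a JSJ decomposition theorem for one-ended locally finite quasi-transitive graphs with finitely generated cycle space. Such a graph is quasi-isometric to the Euclidean or the hyperbolic plane, or it has an invariant \td\ along two-ended subgraphs into parts that are two-ended, modelled on a hyperbolic surface with boundary, or split by no line. The decomposition is preserved by quasi-isometries. As a corollary, Papasoglu's splitting theorem holds for all compactly presented totally disconnected locally compact groups.
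\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

A connected locally finite graph is \emph{quasi-transitive} if its vertices fall into finitely many orbits under its automorphisms. Its cycle space is \emph{finitely generated} if finitely many orbits of cycles span it over~$\mathbb F_2$. Hamann proved that planar quasi-transitive graphs have this property~\cite{H-Planar} and that the property implies accessibility~\cite{H-Access}. It also holds for hyperbolic quasi-transitive graphs and for Cayley graphs of finitely presented groups.

Accessibility allows us to cut such a graph along finite sets into finite and one-ended pieces~\cite{HLMR,TW}, but it says nothing about the one-ended pieces. In this paper, we shall cut them along lines. It turns out that planar pieces are the only obstruction to doing so in a nested way. We need some definitions in order to state this.

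A set $X$ is \emph{near} a set~$Y$ if it lies in the $r$-neighbourhood $N_r(Y)$ for some~$r$. The sets are \emph{parallel} if each is near the other. A \emph{line} is a walk $(x_i)_{i\in\mathbb Z}$ with $d(x_i,x_j)\to\infty$ as $|i-j|\to\infty$. A \emph{side} of a line~$L$ is a vertex set~$A$ whose cut~$\delta A$, the set of edges leaving~$A$, is near~$L$. The line \emph{splits} a set~$X$ if it has a side~$A$ such that neither $X\cap A$ nor $X\sm A$ is near~$L$. It is \emph{separating} if it splits the whole graph.

A part of an invariant \td\ is \emph{rigid} if no line splits it. It is \emph{hanging} if the following holds. Its stabiliser acts on~$\hyp$ as a convex cocompact Fuchsian group whose limit set is a Cantor set, and there is a coarsely equivariant quasi-isometry from the part to the convex hull of the limit set. Up to bounded distance, this map takes the adhesion sets at that part to boundary geodesics of the hull, and every boundary geodesic occurs. (Fuchsian groups may reverse orientation.) By a \emph{plane} we mean $\mathbb R^2$ or~$\hyp$.

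\begin{thm}\label{thm_main}
Let $G$ be a one-ended quasi-transitive graph with finitely generated cycle space that is not quasi-isometric to a plane. Then $G$ has an $\Aut(G)$-invariant \td\ $(T,\VF)$, with finitely many orbits on~$T$ and with every vertex in finitely many parts, such that
\begin{enumerate}[\rm (i)]
\item every part and every adhesion set induces a connected subgraph on which its stabiliser has finitely many orbits;
\item every adhesion set is two-ended and parallel to a separating line;
\item every part is two-ended, hanging or rigid.
\end{enumerate}
\end{thm}

The three types of parts correspond to the edges, cycles and $3$-connected torsos in Tutte's decomposition of $2$-connected graphs. The decomposition that we construct depends essentially only on the large-scale geometry of~$G$.

\begin{thm}\label{thm_QI}
Let $\varphi\colon G\to G'$ be a quasi-isometry between two graphs as in Theorem~\ref{thm_main}. Then the image of every adhesion set is parallel to an adhesion set. The image of every part that is not two-ended is parallel to a part of the same type.
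\end{thm}

Every compactly generated totally disconnected locally compact group acts transitively, with compact open vertex stabilisers, on a connected locally finite graph, a \emph{Cayley--Abels graph}. If the group is compactly presented, then the cycle space of this graph is finitely generated; see~\cite{CH}. So we shall obtain the following.

\begin{thm}\label{thm_groups}
Let $\Gamma$ be a one-ended compactly presented totally disconnected locally compact group that is not quasi-isometric to a plane. Then $\Gamma$ splits over a two-ended open subgroup if and only if its Cayley--Abels graph has a separating line. In particular, among these groups the existence of such a splitting is a quasi-isometry invariant.
\end{thm}

The same proof applies to discrete groups of type $FP_2$ over~$\mathbb F_2$. Neither hypothesis can be dropped, as triangle groups and the lamplighter group~\cite{P-Lamp} show.

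For finitely presented groups, these results are due to Papasoglu~\cite{P-Annals}. They build on the JSJ theory of Rips and Sela~\cite{RS} and of Dunwoody and Sageev~\cite{DSa}, and Bowditch~\cite{B-Cut} had treated hyperbolic groups before. Margolis~\cite{Margolis} proved a splitting theorem that covers groups of type $FP_2$ when a line separates them into at least three deep pieces. To our knowledge, no such theory was available for general transitive graphs, whose vertex stabilisers may be infinite.

We use neither these results nor the annulus theorem~\cite{DSw}, so we also obtain a new proof of Papasoglu's splitting theorem. Half of the cut along a separating line defines a cohomology class that can be moved along the line. The set of places to which a class can be moved is Kleiner's mobility set, presented in~\cite{Margolis}. Crossing lines define the same class (Section~\ref{sec_half}). In Sections~\ref{sec_planes} and~\ref{sec_carriers} we determine the infinite components of mobility sets: they are two-ended, planes, or convex hulls as above. This extends the theorems of Farrell~\cite{Farrell}, Bowditch~\cite{B-Planar} and Kleiner on invariant classes in $H^2(\Gamma;\mathbb F_2\Gamma)$ to transitive graphs. In Sections~\ref{sec_nested} and~\ref{sec_dec} we turn the uncrossed lines into a tree.

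\section{Lines and half-cuts}\label{sec_half}

Throughout, $G$ is a one-ended connected locally finite graph with finitely generated cycle space, and $\Gamma$ is a group acting on~$G$ with finitely many orbits. We may assume that the triangles generate the cycle space and cover all edges. Indeed, this holds for some power~$G^k$. A \td\ of~$G^k$ as in Theorem~\ref{thm_main} gives one of~$G$ if we replace every part, and thereby every adhesion set, by its $k$-neighbourhood in~$G$.

Sets are added by symmetric difference, and we allow locally finite infinite sums. We write $\overline A$ for $V(G)\sm A$ and identify vertex sets with the subgraphs they induce. In metric statements, a set of edges or triangles stands for the set of its vertices. Two sets $X,Y$ \emph{diverge} if $N_r(X)\cap N_r(Y)$ is finite for all~$r$. A \emph{ray} is a one-way infinite walk that visits every vertex finitely often.

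For an edge set~$b$, let $\delta b$ be the set of triangles with an odd number of edges in~$b$. Then $\delta b=\es$ if and only if $b$ is a cut. The \emph{pieces} of~$b$ are the classes of the equivalence relation on~$b$ generated by lying in a common triangle. Every piece is connected, and $\delta b$ is the disjoint union of the sets $\delta b'$ for the pieces $b'$ of~$b$. Hence the pieces of a cut are \emph{bonds}, that is, minimal non-empty cuts, and a bond has only one piece. Recall that a non-empty cut $\delta A$ is a bond if and only if $A$ and $\overline A$ are connected.

A \emph{half-cut} is an edge set~$b$ with $\delta b$ finite. Let $\HF$ be the space of half-cuts modulo cuts and finite sets. (For a Cayley graph of~$\Gamma$, this is $H^2(\Gamma;\mathbb F_2\Gamma)$.) The \emph{cores} of a class $c\in\HF$ are the sets $\delta b$ with $b\in c$. A core determines its class, and the cores of~$0$ are the sets $\delta b$ with $b$ finite. As $G$ is one-ended, every finite cut is $\delta F$ for a finite set~$F$. Since there are finitely many orbits of balls of each radius, we have the following.

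\begin{lem}\label{lem_uniform}
For every $r$ there is an $s$ with the following properties for all $x\in V(G)$. Every cut inside $N_r(x)$ is $\delta F$ for some $F\sub N_s(x)$. Every core of~$0$ inside $N_r(x)$ is $\delta b$ for some $b$ inside $N_s(x)$.\qed
\end{lem}

A subgraph $Y$ \emph{carries} the class~$c$ if, for some~$r$, every ball $N_r(y)$ with $y\in Y$ contains a core $c_y$ of~$c$. Then every subgraph near~$Y$ carries~$c$, too. By Lemma~\ref{lem_uniform}, we can choose for every edge $e=uv$ of~$Y$ an edge set $b_e$ with $\delta b_e=c_u+c_v$ that lies within a fixed distance~$s$ of both $u$ and~$v$. We always assume that such choices have been made.

For a walk $W$ in~$Y$ that visits every vertex finitely often, let $b(W)$ be the sum of the sets $b_e$ along~$W$. If $W$ leads from $u$ to~$v$, then $\delta b(W)=c_u+c_v$. If $W$ is a ray, then $b(W)$ is a half-cut of class~$c$. If $W$ is closed or two-way infinite, then $b(W)$ is a cut.

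\begin{lem}\label{lem_join}
Let $c_u$ and $c_v$ be disjoint cores of a class $c\neq0$. Every finite edge set $b$ with $\delta b=c_u+c_v$ has a piece that meets a triangle of~$c_u$ and a triangle of~$c_v$.
\end{lem}

\begin{proof}
Otherwise, the pieces meeting triangles of~$c_u$ form a finite set $b'$ with $\delta b'=c_u$. This means $c=0$.
\end{proof}

Let $A$ be a side of a line $L=(x_i)$. Give every edge of~$\delta A$ an index~$i$ such that the edge has uniformly bounded distance from~$x_i$, and let $b_j$ consist of the edges with index at least~$j$. A triangle in $\delta b_j$ contains an edge with index at least~$j$ and one with smaller index. So $\delta b_j$ lies within bounded distance of~$x_j$. The half-cuts $b_j$ all have the same class~$c(A)$, and $L$ carries it.

The other half $\delta A+b_0$ of the cut has class $c(A)$, too. This class does not depend on the indices, and it is unchanged if we replace $L$ by a parallel line. Clearly, $c(A+A')=c(A)+c(A')$. We call $A$ \emph{essential} if neither $A$ nor $\overline A$ is near~$L$.

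\begin{lem}\label{lem_sides}
A side $A$ of a line~$L$ is essential if and only if $c(A)\neq0$. If $L$ carries~$c$, then $b(L)=\delta A$ for a side $A$ with $c(A)=c$.
\end{lem}

\begin{proof}
If $A$ is near~$L$, index its vertices in the same way. The cut of the set of vertices with non-negative index differs from~$b_0$ by a finite set, so $c(A)=0$. The same applies to~$\overline A$.

Conversely, let $c(A)=0$. By Lemma~\ref{lem_uniform}, there are edge sets $e_j$ and vertex sets~$F_j$, within bounded distance of~$x_j$, such that
\[
\delta e_j=\delta b_j\qquad\text{and}\qquad\delta F_j=b_j+b_{j+1}+e_j+e_{j+1}.
\]
Summation gives $\delta A=\delta\sum_jF_j$. So $A$ or $\overline A$ equals $\sum_jF_j$, which is near~$L$.

For the last statement, let $R$ be a half of~$L$. The corresponding half of $b(L)$ differs from $b(R)$ by a finite set.
\end{proof}

In particular, two sides of~$L$ with the same class agree up to complementation and a set near~$L$. If a ray diverges from~$\delta A$, then it has a tail in~$A$ or in~$\overline A$, and we say that it \emph{ends} there.

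\begin{lem}\label{lem_cross}
Let $L,L'$ be diverging lines with essential sides $A,A'$. Then one of the following is true.
\begin{enumerate}[\rm (i)]
\item Exactly one half of~$L$ ends in~$A'$, exactly one half of~$L'$ ends in~$A$, and $c(A)=c(A')$.
\item After complementing $A$ and $A'$ if necessary, no half of~$L$ ends in~$A'$, no half of~$L'$ ends in~$A$, and $A\cap A'$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $m\leq1$ halves of~$L$ end in~$A'$ and $m'\leq1$ halves of~$L'$ end in~$A$. Up to a finite set, the cut $\delta(A\cap A')$ consists of $m$ halves of~$\delta A$ and $m'$ halves of~$\delta A'$. Thus $m\,c(A)+m'c(A')=0$. Both classes are non-zero, so either (i) holds or $m=m'=0$. In the latter case $A\cap A'$ has a finite cut and an infinite complement. So it is finite.
\end{proof}

In case~(i) we say that $L$ and $L'$ \emph{cross}. By the lemma, this does not depend on $A$ and~$A'$. It also depends on the lines only up to parallelism. Note that all essential sides of two crossing lines have the same class.

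The next lemma will be our source of planarity.

\begin{lem}\label{lem_tripod}
Let $Y$ carry $c\neq0$, and let $R_1,R_2,R_3$ be pairwise diverging rays in~$Y$ with the same first vertex. For $\{i,j,k\}=\{1,2,3\}$, let $A_i$ satisfy $\delta A_i=b(R_j)+b(R_k)$. If $U:=\overline{A_1\cup A_2\cup A_3}$ is infinite, then $R_i$ ends in~$A_i$ for exactly one~$i$.
\end{lem}

\begin{proof}
The set $A_1+A_2+A_3$ has an empty cut and avoids~$U$, so it is empty. If $R_i$ ends in~$A_i$, then only finitely many edges of $b(R_i)$ lie in~$\delta U$. Otherwise, all but finitely many edges of $b(R_i)$ have no end vertex in~$A_i$ and exactly one in~$A_j$. Since $A_j$ and $A_k$ agree outside~$A_i$, these edges lie in~$\delta U$.

So, up to a finite set, $\delta U$ is the sum of the sets $b(R_i)$ over the $m$ indices of the second kind. Then $mc=0$, so $m$ is even. As $U$ and $\overline U$ are infinite, we have $m\neq0$.
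\end{proof}

\section{Recognising the planes}\label{sec_planes}

In this section, we treat the case that a non-zero class can be moved everywhere. We shall use the following known results.
\begin{enumerate}[(a)]
\item A connected graph that is not hyperbolic contains arbitrarily long cycles~$C$ with $d_C\leq18\,d$ on $V(C)$~\cite[Proposition~5.1]{HM}.
\item A quasi-transitive graph is quasi-isometric to $\mathbb Z^m$ for some $m\leq2$, or there is an $\varepsilon>0$ with $|\delta F|\geq\varepsilon|F|^{2/3}$ for all finite~$F$. This combines the growth theorems of Gromov and Trofimov with the inequality of Coulhon and Saloff-Coste; see~\cite[Section~5]{Woess}.
\item A non-degenerate metric continuum that is separated by every pair of its points is a circle (Moore; see~\cite{Nadler}).
\item A hyperbolic group whose boundary is a circle is quasi-isometric to~$\hyp$ \cite{CJ,Gabai,Tukia}.
\end{enumerate}
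Isoperimetric inequalities are used in a related way in~\cite{B-Planar,HT,KK}.

\begin{rem}\label{rem_escape}
In a hyperbolic quasi-transitive graph, let $L$ be a geodesic double ray and $x$ a vertex. Then some eventually geodesic ray starting at~$x$ keeps distance at least $d(x,L)-K$ from~$L$, where $K$ depends only on the graph. Indeed, some geodesic double ray passes within bounded distance of~$x$. As quadrilaterals are thin, its two halves cannot both come much closer to~$L$ than $x$ is.
\end{rem}

\begin{thm}\label{thm_plane}
If $G$ carries a non-zero class, then $G$ is quasi-isometric to a plane.
\end{thm}

\begin{proof}
First, assume that $G$ is not hyperbolic. Let $C=(x_i)_{i\in\mathbb Z/n}$ be a long cycle as in~(a), and let $F$ be the finite set with $\delta F=b(C)$. Then $|\delta F|=O(n)$. We shall show that $|F|$ is at least of order~$n^2$. By~(b), the one-ended graph $G$ is then quasi-isometric to~$\mathbb Z^2$.

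The function $f(v):=\min_i\,(d_C(x_0,x_i)+18\,d(x_i,v))$ is $18$-Lipschitz and agrees with $d_C(x_0,\cdot)$ on~$C$. For $n/8\leq j\leq n/4$, let $P_j:=x_{-j}\ldots x_0\ldots x_j$ and
\[
e_j:=\delta\{v\in F\mid f(v)\leq j\}+b(P_j).
\]
Then $\delta e_j=c_{x_j}+c_{x_{-j}}$ and $d(x_j,x_{-j})\geq n/72$. So Lemma~\ref{lem_join} gives $|e_j|\geq n/72-O(1)$.

Put $K:=18(s+1)$. On edges with an end vertex where $f<j-K$, both summands of~$e_j$ agree with~$b(C)$. Neither summand contains an edge with an end vertex where $f>j+K$. Thus every edge lies in at most $2K+1$ of the sets~$e_j$, and their union has size of order at least~$n^2$. Each of its edges meets~$F$ or is one of the $O(n)$ edges in the sets $b_e$ with $e\in C$. This gives the bound on~$|F|$.

Now assume that $G$ is hyperbolic. Its boundary $\partial G$ is a non-degenerate continuum. Let $L$ be a geodesic between distinct points $\xi,\eta\in\partial G$. By Lemma~\ref{lem_sides}, it has an essential side~$A$. Every other boundary point has a neighbourhood whose vertices all lie in~$A$ or all lie in~$\overline A$. This partitions $\partial G\sm\{\xi,\eta\}$ into two open sets. Both are non-empty, by Remark~\ref{rem_escape} applied to vertices of $A$ and of~$\overline A$ far from~$L$. So $\partial G$ is a circle by~(c).

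The vertex stabilisers in $\Aut(G)$ are profinite and act continuously on~$\partial G$. Compact groups of homeomorphisms of the circle are conjugate into~$O(2)$, so these stabilisers have finite images. The kernel~$\Delta$ of the action on~$\partial G$ fixes an ideal triangle and thus has a finite orbit in~$G$. Being normal, it has orbits of uniformly bounded diameter. So $G$ is quasi-isometric to~$G/\Delta$, on which $\Aut(G)/\Delta$ acts with finite stabilisers and finitely many orbits. Now (d) applies.
\end{proof}

In particular, $G$ is quasi-isometric to a plane as soon as some non-zero class has a finite $\Gamma$-orbit. From now on, \emph{we assume that $G$ is not quasi-isometric to a plane}.

\section{Periodic carriers}\label{sec_carriers}

We call a set of vertices or edges \emph{periodic} if every vertex meets only finitely many of its $\Gamma$-images. When vertex stabilisers are infinite, this is stronger than having a cocompact stabiliser. If $X$ is a periodic vertex set, then so are $N_r(X)$, the components of~$X$, and the cuts of the components of $G-X$.

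\begin{lem}\label{lem_periodic}
Let $X_1,\ldots,X_k$ be periodic, and let $\Lambda$ have finite index in their common stabiliser. Then $\Lambda$ has finitely many orbits on $\bigcap_iN_r(X_i)$ for every~$r$. Every $\Lambda$-invariant set that is near each~$X_i$ is periodic.
\end{lem}

\begin{proof}
For every vertex~$v$, there are only finitely many tuples $(gX_1,\ldots,gX_k)$ with $g\in\Gamma$ all of whose entries come within distance~$r$ of~$v$. This gives the second statement. Together with quasi-transitivity, it gives the first.
\end{proof}

So a connected periodic subgraph is quasi-transitive, and its own metric is bounded by a function of the metric of~$G$. If it is two-ended, we call it an \emph{axis}. An axis contains a line parallel to it, so our terms for lines apply to axes.

A group acting on a two-ended quasi-transitive graph with an infinite orbit contains a translation, and hence has finitely many orbits. So Lemma~\ref{lem_periodic} shows that an axis is near every periodic set from which it does not diverge. In particular, \emph{two axes either diverge or are parallel}.

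We call a vertex set $A$ \emph{axial} if it is an essential side of an axis and $\delta A$ is periodic. We call it \emph{tight} if $\delta A$ is a bond. A component of $G-X$ is \emph{deep} if it is not near~$X$. If $X$ is periodic, then its stabiliser has finitely many orbits of components, so the union of all components that are not deep is near~$X$.

\begin{lem}\label{lem_axial}
The Boolean algebra of sides of an axis~$L$ is generated by the sets near~$L$ and the tight axial sides of~$L$.
\end{lem}

\begin{proof}
Up to a set near~$L$, every side is a union of deep components of $G-N_r(L)$ for some~$r$. These are tight and have periodic cuts, so it suffices to show that their number is finite. Their classes have cores in one fixed ball. If there were infinitely many, two would have the same class, and their union would be an essential side of class~$0$. This contradicts Lemma~\ref{lem_sides}.
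\end{proof}

\begin{lem}\label{lem_threeRays}
An infinite connected periodic subgraph~$Y$ that is not two-ended contains three pairwise diverging rays. In particular, it is not near a line.
\end{lem}

\begin{proof}
We work in the metric of~$Y$. There is a geodesic double ray~$L$ in~$Y$, and $Y$ is not near it. So there are arbitrarily long paths that start on~$L$ and whose $i$th vertex has distance~$i$ from~$L$. Translate their first vertices into a finite set and pass to a limit. We obtain a geodesic double ray and a ray diverging from it.
\end{proof}

A \emph{carrier} of a class $c\neq0$ is an infinite connected periodic subgraph that carries~$c$. It is \emph{branching} if it is not two-ended. Let $P_r(c)$ be the set of vertices~$y$ such that $N_r(y)$ contains a core of~$c$. A ball contains cores of only finitely many classes, so $P_r(c)$ is periodic. Thus \emph{any finitely many lines that carry~$c$ lie in a common carrier of~$c$}, namely in a component of $P_r(c)$ for large~$r$.

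We shall describe the branching carriers with the help of two more results.
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item A graph is quasi-isometric to a tree if, for some~$R$, every path between the ends of a geodesic comes within distance~$R$ of its midpoint~\cite[Theorem~4.6]{Manning}.
\item Let a group act as a uniform convergence group on a cyclically ordered Cantor set, preserving the order up to reversal. Then an order-preserving homeomorphism conjugates the action to that of a convex cocompact Fuchsian group on its limit set~\cite[Section~4]{B-Cut}.
\end{enumerate}

\begin{prop}\label{prop_branching}
Let $Y$ be a branching carrier of~$c$ with stabiliser~$\Lambda$, and let $N:=N_s(Y)$ contain all the sets~$b_e$.
\begin{enumerate}[\rm (i)]
\item Every deep component of $G-N$ is axial.
\item The graph $Y$ is quasi-isometric to a tree. The group $\Lambda$ acts on its ends as a convex cocompact Fuchsian group acts on its limit set, which is a Cantor set. Two lines in~$Y$ cross if and only if the corresponding geodesics of~$\hyp$ do.
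\item A line in~$Y$ corresponds to a boundary geodesic of the convex hull if and only if it is parallel to the cut of a deep component of $G-N$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm_plane}, $G$ is not near~$Y$. So there are deep components. As $\Lambda$ has finitely many orbits outside them, every vertex is within some fixed distance~$K$ of one.

(i) Let $C$ be a deep component. Then $\delta C$ is an infinite bond, so its vertices induce an infinite connected periodic subgraph~$M$ near~$Y$. Suppose that $M$ is not two-ended. By Lemma~\ref{lem_threeRays}, we find pairwise diverging rays $R_1,R_2,R_3$ in~$Y$ that are near~$C$ and have the same first vertex. As $C$ meets no~$b_e$, we can choose the sets $A_i$ of Lemma~\ref{lem_tripod} disjoint from~$C$. But $R_i$ is near~$C$ and diverges from~$\delta A_i$, so it does not end in~$A_i$. This contradicts that lemma. Hence $M$ is an axis. Neither $C$ nor~$Y$ is near~$M$, so $C$ is essential.

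(ii) Suppose that the condition in~(e) fails for~$Y$. Then, for arbitrarily large~$R$, there is a closed walk~$W$ in~$Y$ consisting of a geodesic of~$Y$ and a path that avoids the $Y$-ball of radius~$3R$ around the middle vertex~$y$ of that geodesic. Let $P$ be the segment of length~$2R$ of the geodesic with centre~$y$, and let $u,v$ be its end vertices.

The finite set $F$ with $\delta F=b(W)$ avoids all deep components. So it lies in $N_{K+s}(W)$. Consider
\[
b:=\delta(F\cap N_{K+s}(P))+b(P).
\]
Every edge of~$b$ is within distance $K+s+1$ both of~$P$ and of the rest of~$W$. For large~$R$, it is therefore within a distance independent of~$R$ from $u$ or from~$v$. As $\delta b=c_u+c_v$, this contradicts Lemma~\ref{lem_join}. Thus $Y$ is quasi-isometric to a tree, and its ends form a Cantor set~$\Omega$.

Every line in~$Y$ is separating by Lemma~\ref{lem_sides}. It joins two distinct ends, which determine it up to parallelism. Lines with four distinct ends diverge. So crossing is a symmetric relation between disjoint pairs of ends, and it has two further properties.
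\begin{itemize}
\item A pair $\{\xi,\eta\}$ divides $\Omega\sm\{\xi,\eta\}$ into two open sets, possibly empty, and it crosses precisely the pairs that meet both. These sets are given by an essential side of the line from $\xi$ to~$\eta$.
\item Exactly one of the three ways to divide four ends into two pairs is crossing. This is Lemma~\ref{lem_tripod} for rays to three of the ends, with the sets $A_i$ chosen to avoid a tail of a ray to the fourth.
\end{itemize}
These properties give the classical axioms for the separation of pairs~\cite{HR}. So crossing is induced by a cyclic order on~$\Omega$, which $\Lambda$ preserves up to reversal. Its open intervals are open in the compact space~$\Omega$, so it induces the topology of~$\Omega$.

Let $y\in Y$. The components of~$Y$ outside the ball of radius~$n$ around~$y$ divide $\Omega$ into finitely many clopen sets. Their maximal intervals form a finite partition~$\Pi_n$ that is invariant under the stabiliser~$\Lambda_y$. These partitions refine one another and separate points. Choose $n$ with $|\Pi_n|\geq3$. An element of~$\Lambda_y$ that fixes every interval of~$\Pi_n$ preserves the orientation. So it fixes every interval of every later partition and acts trivially on~$\Omega$. Thus $\Lambda_y$ has finite image on~$\Omega$.

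As in the proof of Theorem~\ref{thm_plane}, the kernel $\Delta$ of the action of~$\Lambda$ on~$\Omega$ has orbits of bounded diameter in~$Y$. The group $\Lambda/\Delta$ acts on $Y/\Delta$ with finite stabilisers and finitely many orbits. So it is a hyperbolic group with boundary~$\Omega$, and (f) completes the proof of~(ii).

(iii) As $Y$ avoids every deep component~$C$, no line in~$Y$ crosses a line parallel to~$\delta C$. So the ends of such a line are adjacent in the cyclic order. Conversely, let $L$ be a geodesic double ray of~$Y$ with adjacent ends. Let $A$ be the side with $\delta A=b(L)$ that contains no further end of~$Y$. By Remark~\ref{rem_escape}, $A\cap Y$ is near~$L$, and hence so is $A\cap N_t(Y)$ for every~$t$. As $A$ is essential, it contains a deep component~$C$. Then $\delta C$ is near~$L$, and by~(i) it is parallel to~$L$.
\end{proof}

We call the axes parallel to the cuts in~(iii) the \emph{boundary axes} of~$Y$. Since $\Lambda/\Delta$ acts properly and cocompactly both on $Y/\Delta$ and on the convex hull, $Y$ is coarsely equivariantly quasi-isometric to that hull.

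\begin{rem}\label{rem_dense}
The invariant geodesic of a hyperbolic element of a Fuchsian group has a locally finite orbit in~$\hyp$. So the corresponding geodesic double rays of~$Y$ have a periodic union, and they are parallel to a separating axis. The end pairs of such geodesics are dense in $\Omega\times\Omega$. Hence every line in~$Y$ that is not parallel to a boundary axis is crossed by an axis near~$Y$. Moreover, any two such lines cross each other or are crossed by a common axis near~$Y$.
\end{rem}

\section{Finding a nested generating set of sides}\label{sec_nested}

The \emph{corners} of two vertex sets $A,B$ are the four intersections of $A$ or~$\overline A$ with $B$ or~$\overline B$. The sets are \emph{nested} if some corner is empty. We recall two elementary facts about sets $A,B$ that are not nested. A set that is nested with both is nested with all their corners. A set that is nested with one of them is nested with at least one of any two opposite corners.

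A \emph{system} is a $\Gamma$-invariant set of pairwise nested tight axial sets that is closed under complementation and has finitely many orbits. Every edge lies in the cuts of only finitely many members of a system. The following is a version of Dunwoody's count of tracks~\cite{D-Access}; compare also~\cite{H-Access}.

\begin{lem}\label{lem_bound}
If $G$ has $t$ orbits of triangles, then every system has at most $6t$ orbits.
\end{lem}

\begin{proof}
Fix an edge or a triangle and a non-empty proper subset of its vertices. The members of the system that meet it in this subset form a finite chain. It suffices to show that every member~$A$ is the largest element of such a chain for some triangle.

Suppose not. Then, for every $e\in\delta A$, the set $A$ has a successor $A_e$ in its chain for~$e$. Let $e,e'\in\delta A$ lie in a triangle~$\tau$. Some member $A'\supsetneq A$ agrees with~$A$ on~$\tau$. Since $A\sub A_e\sub A'$, so does~$A_e$, and hence $A_{e'}\sub A_e$. By symmetry, $A_e=A_{e'}$. As $\delta A$ has only one piece, $A_e$ does not depend on~$e$. So $\delta A\sub\delta A_e$. Both cuts are bonds, which gives the contradiction $A=A_e$.
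\end{proof}

Next, we remove finite corners.

\begin{lem}\label{lem_straighten}
Let $\FF$ be a $\Gamma$-invariant set of axial sets that is closed under complementation and has finitely many orbits. Assume that any two members have a finite corner, and let $\NF\sub\FF$ be a system. Then there is an equivariant map $A\mapsto\widetilde A$ on~$\FF$ such that the sets $\widetilde A$ are pairwise nested, $A+\widetilde A$ is near~$\delta A$, and $\widetilde A=A$ for $A\in\NF$.
\end{lem}

\begin{proof}
Write $A\leq B$ if $A\sm B$ is finite. If $A+B$ is finite, then $\delta A$ and $\delta B$ are parallel. By Lemma~\ref{lem_periodic}, the common stabiliser of $A$ and~$B$ then has only infinite orbits, so $A+B=\es$. Thus $\leq$ is a partial order. Apart from the case $B\in\{A,\overline A\}$, exactly one corner of two members $A,B$ is finite. In particular, $\leq$ is inclusion on~$\NF$. We claim:
\begin{equation}\label{eq_finite}
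\text{for $A\in\FF$ and $x\in V(G)$, only finitely many $B\geq A$ avoid~$x$.}
\end{equation}

Choose $r$ such that $N_r(\delta B)$ is connected for all $B\in\FF$, and fix $a\in A$. Let $B\geq A$ avoid~$x$. If $a\in B$, then $\delta B$ meets a fixed $a$--$x$ path. Otherwise, $a$ lies in the finite corner $A\sm B$. This corner contains a vertex of $\delta A$ or of~$\delta B$. If $N_r(\delta A)$ and $N_r(\delta B)$ were disjoint, it would therefore contain an end vertex of every edge of that cut. So these neighbourhoods meet. There are only finitely many orbits of such pairs $A,B$, so the distance from $a$ to~$\delta B$ is bounded independently of~$B$. In both cases, periodicity leaves finitely many choices for~$B$. This proves~\eqref{eq_finite}.

Applying \eqref{eq_finite} to $A$ and to~$\overline{A'}$, we see that only finitely many $B$ satisfy $A\leq B\leq A'$. By Dunwoody's construction~\cite[Theorem~2.1]{D-Tree}, the set $\FF$ with its order and its complementation is therefore the set of half-trees of a tree~$S$ on which $\Gamma$ acts. Here a half-tree is a component of~$S$ minus the midpoint of an edge.

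Contracting the edges that do not belong to~$\NF$ gives the corresponding tree for~$\NF$. In that tree, the members containing a given vertex~$x$ determine a node. Let $S_x$ be its preimage in~$S$. By periodicity, the stabiliser $\Gamma_x$ has finite orbits on~$S$. So it fixes a node or the midpoint of an edge of the subtree~$S_x$. Thus there is an equivariant map $f\colon V(G)\to S$ with $f(x)\in S_x$.

Let $\widetilde A$ be the preimage of the half-tree~$A$. These sets are pairwise nested, and $\widetilde A=A$ for $A\in\NF$. Every half-tree containing~$f(x)$ contains one of the two half-trees of a fixed edge at~$f(x)$. So, by~\eqref{eq_finite}, every vertex lies in $A+\widetilde A$ for only finitely many~$A$. By equivariance, $A+\widetilde A$ is near~$\delta A$.
\end{proof}

The proof of the next proposition selects a side by minimising the number of sets with which it is not nested. This is Kr\"on's method~\cite{Kroen} for theorems of Dicks--Dunwoody type~\cite{DD}. It is applied to cycles in~\cite{H-Planar}.

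\begin{prop}\label{prop_nested}
Let $\AF$ be a $\Gamma$-invariant set of separating axes no two of which cross. Then there is a system $\NF$ of sides of members of~$\AF$ such that, for every $L\in\AF$, the Boolean algebra of sides of~$L$ is generated by the sets near~$L$ and the sides of~$L$ in~$\NF$.

In particular, the members of~$\AF$ lie in finitely many orbits of parallel classes.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_bound}, there is a maximal system $\NF$ of sides of members of~$\AF$. Let $L\in\AF$, let $\NF_L$ consist of the sides of~$L$ in~$\NF$, and let $\RF$ be the algebra generated by $\NF_L$ and the sets near~$L$. Both are invariant under the stabiliser $\Lambda$ of the parallel class of~$L$. Suppose that some side of~$L$ lies outside~$\RF$. By Lemma~\ref{lem_axial}, so does some tight axial side~$C$. We shall enlarge~$\NF$.

We first pass to a graph in which the relevant cuts are finite. Set $\EF:=\NF_L\cup\Lambda C$. Let $Z$ be the simple graph obtained from~$G$ by identifying vertices that lie in the same members of~$\EF$. Let $\BF$ be the algebra of preimages of those vertex sets of~$Z$ that have a finite cut, and let $w(B)$ be the size of that cut. Every edge of~$Z$ comes from the cut of some member of~$\EF$. So for $B\in\BF$ the cut $\delta B$ is covered by finitely many such cuts, and $B$ is a side of~$L$.

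Let $E\in\EF$. The members of~$\EF$ whose cuts meet $\delta E$ form finitely many orbits under the stabiliser of~$E$. Their cuts are parallel to~$\delta E$, so they all pass within bounded distance of one vertex. Hence there are only finitely many of them. Every other member contains all or none of the vertices of the connected set~$\delta E$. So $\delta E$ has a finite image in~$Z$, and this image is fixed pointwise by the common stabiliser of finitely many members of~$\EF$. It follows that $\EF\sub\BF$ and, by Lemma~\ref{lem_periodic}, that $\delta B$ is periodic for all $B\in\BF$.

Tight sets with disjoint cuts are nested. So $C$ is nested with all but finitely many members of~$\NF_L$. If it is not nested with $A\in\NF_L$, then one of $C\cap A$ and $C\sm A$ lies outside~$\RF$. This corner is nested with~$A$ and with every member of~$\NF_L$ with which $C$ is nested. Repeating this, we see that some set in $\BF\sm\RF$ is nested with all of~$\NF_L$. Let $\MF$ consist of those such sets for which $w$ takes its smallest value~$k$.

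The members of~$\MF$ define bonds of~$Z$. Indeed, suppose that $B\in\MF$ is disconnected in~$Z$. It has finitely many components, each of smaller weight. They are nested with~$\NF_L$, as the members of~$\NF_L$ are connected. One of them lies outside~$\RF$, which is impossible. The same applies to~$\overline B$.

In any graph, an edge lies in only finitely many bonds of size~$k$~\cite[Proposition~4.1]{TW}. If a member of~$\MF$ is not nested with $B\in\MF$, then its cut meets a fixed finite connected subgraph of~$Z$ containing the cut of~$B$. So the number $\mu(B)$ of such members is finite. Choose $B\in\MF$ with $\mu(B)$ minimum.

Suppose that $B$ and $gB$ are not nested for some $g\in\Lambda$. No two adjacent corners lie in~$\RF$, as their union does not. So two opposite corners $B_1,B_2$ lie outside~$\RF$. They are nested with~$\NF_L$ and satisfy $w(B_1)+w(B_2)\leq2k$. Hence they lie in~$\MF$. They are nested with $B$ and~$gB$, so the two facts recalled above give
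\[
\mu(B_1)+\mu(B_2)<\mu(B)+\mu(gB)=2\mu(B).
\]
This contradicts the choice of~$B$.

Let $\FF:=\NF\cup\Gamma B\cup\Gamma\overline B$. We have shown that members of~$\FF$ with parallel cuts are nested. Any other two are sides of diverging axes that do not cross, so they have a finite corner by Lemma~\ref{lem_cross}. Lemma~\ref{lem_straighten} gives a side $\widetilde B\notin\RF$ of~$L$ whose images are nested with each other and with~$\NF$. Its cut is periodic by Lemma~\ref{lem_periodic}.

The pieces of $\delta\widetilde B$ form finitely many orbits under the stabiliser of~$\widetilde B$. The infinite ones are periodic, so they are parallel to~$L$ and pass within bounded distance of one vertex. Thus their number is finite. The finite ones have bounded diameter, so their sum is the cut of a set near~$L$. Hence some piece is $\delta D$ for a tight axial side $D\notin\RF$ of~$L$.

It remains to note that pieces of nested cuts are nested. Let $A\sub A'$, and let $\delta D_1$ and $\delta D_2$ be pieces of $\delta A$ and~$\delta A'$. The end vertices in~$A$ of the edges of~$\delta D_1$ induce a connected graph without edges of~$\delta D_2$. So one of $D_2,\overline{D_2}$ avoids them all. Being connected, it lies in $D_1$ or in~$\overline{D_1}$.

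Thus $\NF\cup\Gamma D\cup\Gamma\overline D$ is a larger system. This contradiction proves the first statement. The second follows, as every $L\in\AF$ has an essential side and hence a side in~$\NF$.
\end{proof}

\section{Finding the decomposition}\label{sec_dec}

We call a separating axis \emph{isolated} if it crosses no axis. We shall cut $G$ along the isolated axes. For this, we must show that they enclose all other separating lines. Following Scott and Swarup~\cite{SS}, we group axes by crossing.

Let $\FF$ consist of finitely many orbits of separating axes, each thickened so that it contains the cut of one of its essential sides. Then crossing members of~$\FF$ intersect. Let $\CF$ be a component, with at least two members, of the graph on~$\FF$ in which crossing axes are adjacent. Put $W:=\bigcup\CF$.

\begin{lem}\label{lem_web}
The graph $W$ is a branching carrier of the common class of the essential sides of the members of~$\CF$. A separating axis that crosses no member of~$\CF$ crosses no line near~$W$.
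\end{lem}

\begin{proof}
The graph $W$ is connected. It is periodic, since every vertex lies in finitely many members of~$\FF$. By Lemma~\ref{lem_cross}, the essential sides of the members of~$\CF$ have the same class. As $\FF$ has finitely many orbits, $W$ carries this class. It contains diverging lines, so it is not two-ended.

Let $M$ be a separating axis that crosses no member of~$\CF$, and let $A$ be an axial side of~$M$. Every $L\in\CF$ is crossed by a member of~$\CF$, so it is not parallel to~$M$. Thus both halves of~$L$ end in~$A$ or both end in~$\overline A$. Say they end in~$A$. By Lemma~\ref{lem_cross}, $L$ has an essential side $B$ with $B\sm A$ finite. So an axis whose halves end in~$\overline A$ does not cross~$L$. By the connectedness of~$\CF$, the set $L\sm A$ is therefore finite for all $L\in\CF$.

If $L\sm A$ is non-empty, then $L$ meets~$\delta A$. The members of~$\FF$ that meet $\delta A$ form finitely many orbits under the stabiliser of~$A$. Hence $W\sm A$ is near~$M$. So if a line near~$W$ diverges from~$M$, then both its halves end in~$A$.
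\end{proof}

\begin{prop}\label{prop_enclose}
Let $A$ be an essential side of a line~$L$ that is not parallel to an isolated axis. Then $L$ is near a branching carrier of~$c(A)$ all of whose boundary axes are isolated.
\end{prop}

\begin{proof}
Let $Y$ be a carrier of~$c(A)$ containing~$L$. If it is two-ended, then some axis crosses it. That axis carries~$c(A)$, too, and a carrier containing both is branching. So we may assume that $Y$ is branching.

Take an axis $L_0$ near~$Y$ that is not a boundary axis. The Fuchsian group of Proposition~\ref{prop_branching} is finitely generated. By Remark~\ref{rem_dense}, we can link $L_0$ to its image under each generator by a chain of crossing axes. Let $\FF_0$ consist of the $\Gamma$-images of these finitely many axes, suitably thickened. Then the component of~$L_0$ in~$\FF_0$ contains all images of~$L_0$ under the stabiliser of~$Y$.

Given~$\FF_n$, let $\CF_n$ be the component of~$L_0$ and $W_n:=\bigcup\CF_n$. This is a branching carrier of~$c(A)$, and $Y$ is near it. If all its boundary axes are isolated, we are done. Otherwise, let $M_n$ be one that is not. We obtain $\FF_{n+1}$ by adding the orbit of a thickened axis that crosses~$M_n$. Suppose that this goes on forever.

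The axis $M_n$ crosses no member of~$\FF_n$. For the members of~$\CF_n$, this follows from Proposition~\ref{prop_branching}. The other members cross no member of~$\CF_n$, so for them it follows from Lemma~\ref{lem_web}.

Let $m\leq n$ and $g\in\Gamma$. Then $gM_n$ crosses no member of~$\CF_m$, so it does not cross~$M_m$, by Lemma~\ref{lem_web} again. If $m<n$, then $gM_n$ is not parallel to~$M_m$, since $M_m$ crosses a member of~$\FF_n$. Thus the images of the axes~$M_n$ do not cross and lie in infinitely many orbits of parallel classes. This contradicts Proposition~\ref{prop_nested}.
\end{proof}

Now we can prove our main theorem.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Apply Proposition~\ref{prop_nested} to the set of all isolated axes. Let $T$ be the tree of the resulting system~$\NF$, and let $f(x)$ be the node determined by the vertex~$x$. For a node~$t$, let $V_t$ be the union of all triangles~$\tau$ such that $t$ lies in the subtree spanned by~$f(\tau)$. This defines an invariant \td\ in which every vertex lies in finitely many parts. In particular, the parts are periodic.

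The adhesion set belonging to $A\in\NF$ is the union of the triangles that contain an edge of~$\delta A$. So it is an isolated axis. As $G$ and all adhesion sets are connected, so are the parts. This proves (i) and~(ii).

Outside the adhesion set of $A\in\NF$, the part $V_t$ lies in~$A$ or in~$\overline A$. By Proposition~\ref{prop_nested}, it follows that \emph{no isolated axis splits a part}.

Let $V_t$ be neither two-ended nor rigid, and let the side $A$ of a line~$L$ witness that $L$ splits it. Let $Y$ be a carrier as in Proposition~\ref{prop_enclose}, and let $N=N_s(Y)$ be as in Proposition~\ref{prop_branching}. We may assume that $L$ lies in~$Y$ and, by Lemma~\ref{lem_sides}, that $\delta A=b(L)$.

Let $C$ be a deep component of $G-N$. It lies in $A$ or in~$\overline A$, so $V_t$ is not near~$C$. But $C$ is a side of an isolated axis, which does not split~$V_t$. Hence $V_t\cap C$ is near~$\delta C$. If $V_t$ meets~$C$, then it meets~$\delta C$. By Lemma~\ref{lem_periodic}, the components~$C$ for which this happens form finitely many orbits under the common stabiliser of $V_t$ and~$Y$. Thus $V_t$ is near~$Y$.

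So $V_t$ is itself a branching carrier, and Proposition~\ref{prop_branching} applies to it. The adhesion sets at~$t$ are isolated, so they are boundary axes of~$V_t$ by Remark~\ref{rem_dense}. Conversely, a deep component outside a neighbourhood of~$V_t$ lies in a single branch of~$T$ at~$t$. Its cut is near the adhesion set of that branch and hence parallel to it. So $V_t$ is hanging.
\end{proof}

\section{Quasi-isometries and groups}\label{sec_QI}

The adhesion sets can be described without reference to automorphisms.

\begin{lem}\label{lem_intrinsic}
A separating line is parallel to an adhesion set if and only if it crosses no line.
\end{lem}

\begin{proof}
Up to parallelism, the adhesion sets are the isolated axes. Suppose that a line crosses an isolated axis~$M$. Both carry the same non-zero class, so they lie in a branching carrier. Then $M$ is not a boundary axis of this carrier, and Remark~\ref{rem_dense} gives an axis crossing~$M$. This is impossible.

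Conversely, let $L$ be separating and not parallel to an isolated axis. Then it is not parallel to a boundary axis of the carrier from Proposition~\ref{prop_enclose}. So it is crossed, by Remark~\ref{rem_dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_QI}]
Up to bounded distance, quasi-isometries preserve lines, sides and crossing. So the first statement follows from Lemma~\ref{lem_intrinsic}.

For the second, we need a uniform version of this. Let $\NF'$ and $T'$ be the system and the tree of~$G'$. For $A\in\NF'$, the set $\varphi^{-1}(A)$ is a side of an uncrossed line~$L_A$, with all constants independent of~$A$. So, for a fixed~$r$, the line $L_A$ lies in a component $Y_A$ of $P_r(c(\varphi^{-1}(A)))$. These components lie in finitely many orbits.

If $Y_A$ is two-ended, then $L_A$ has uniformly bounded Hausdorff distance from it. Otherwise, $Y_A$ is quasi-isometric to a tree, and $L_A$ has uniformly bounded Hausdorff distance from a geodesic double ray of~$Y_A$ parallel to a boundary axis. Thus there are isolated axes~$M_A$, lying in finitely many orbits, such that $M_A$ contains $\delta\varphi^{-1}(A)$ and has uniformly bounded Hausdorff distance from~$L_A$.

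Let $X$ be a part of~$G$ that is not two-ended. It is not near~$M_A$ and not split by it. As $G-M_A$ has finitely many deep components, exactly one of them contains vertices of~$X$ arbitrarily far from~$M_A$, and the rest of~$X$ is near~$M_A$. This holds uniformly in~$A$, because the intersecting pairs $(X,M_A)$ lie in finitely many orbits.

So there is a $D$ such that, for every $A\in\NF'$, the set $\varphi(X)$ lies in exactly one of $N_D(A)$ and $N_D(\overline A)$. Orient the edges of~$T'$ accordingly. No two of them point away from each other, as $\varphi(X)$ is not near an adhesion set. All but finitely many point towards the node of a fixed vertex of~$\varphi(X)$. Hence all edges point towards one node~$t$, and $\varphi(X)$ is near the part~$V'_t$.

By Lemma~\ref{lem_threeRays}, $V'_t$ is not two-ended. By symmetry, it is near $\varphi(X')$ for a part $X'$ of~$G$. Then $X$ is near~$X'$. If these parts were distinct, $X$ would be near an adhesion set between them. So $\varphi(X)$ is parallel to~$V'_t$. The types agree, since rigidity is preserved and hanging parts are not rigid.
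\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_groups}]
Let $G$ be a Cayley--Abels graph of~$\Gamma$. If it has a separating line, then it has an isolated axis by Proposition~\ref{prop_enclose}. So $T$ has an edge. Contract all edges of~$T$ outside one $\Gamma$-orbit.

By periodicity, the stabiliser of a remaining edge contains a closed subgroup of finite index in a vertex stabiliser, so it is open. It acts on a two-ended graph with compact stabilisers and finitely many orbits, so it is compactly generated and two-ended.

Suppose that $\Gamma$ fixes a point of the contracted tree. Then all of~$G$ is near the union of the adhesion sets of the edges at that point. This is impossible, as the side of such an edge facing away from the point is essential. So, after subdividing inverted edges, we obtain a splitting of~$\Gamma$ over a two-ended open subgroup.

Conversely, let $S$ be the Bass--Serre tree of such a splitting. Compact subgroups fix nodes of~$S$, so there is an equivariant map $V(G)\to V(S)$. It is Lipschitz and has a coarsely dense image. Let $A$ be the preimage of a half-tree. The edge group has finitely many orbits on~$\delta A$, so $A$ is a side of a line. It is essential, since both half-trees are unbounded.
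\end{proof}

\end{document}
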